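\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cpn}{{\mathtt c}}
\newcommand{\pat}{{\mathtt p}}

\title{A Schubert formula for slope genera of knotted tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Ni, Sun and Wang attached a seminorm to a knotted torus in the $4$-sphere, and proved a Schubert type inequality for satellites of nonzero winding number. This note replaces their inequality by an equality that holds for every satellite. We then show that, for every knotted torus, the locally flat genus of a slope is half its seminorm up to an error sublinear in the length of the slope. The satellite formula therefore computes the genus itself to first order.
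\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K:T^2\hookrightarrow S^4$ be a locally flat torus with exterior $X_K$. The \emph{genus} $g_K(c)$ of a slope $c\subset K$ is the least genus of a locally flat oriented surface in $X_K$ bounded by $c$. Liu, Ni, Sun and Wang \cite{LNSW} introduced this invariant together with a seminorm $\norm{\cdot}_K$ on $H_1(T^2;\RR)$, which is defined by singular surfaces and satisfies $2g_K(c)\geq\norm{c}_K$. Their main theorem \cite[Theorem 4.9]{LNSW} concerns a satellite $K=K_\cpn\cdot K_\pat$ with companion $K_\cpn$, pattern $K_\pat$ and desatellite $\hat K_\pat$. If the winding number is nonzero, it states:
\begin{equation}\label{old}
\norm{\gamma}_K\,\geq\,\norm{\gamma}_{\hat K_\pat}+\norm{\gamma_\cpn}_{K_\cpn},
\end{equation}
where $\gamma_\cpn$ is the projection of $\gamma$ to the companion. For winding number zero the last term is dropped.

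As an estimate of the genus, \eqref{old} may lose information twice: once in the inequality, and once in passing from embedded surfaces to singular ones. We account for both losses. First, for every satellite we prove:
\begin{equation}\label{new}
\norm{\gamma}_K\,=\,\norm{\gamma}_{K_\pat,N}+\norm{\gamma_\cpn}_{K_\cpn,n}
\end{equation}
(Theorem \ref{satellite}). The two terms are computed in explicit quotients of the groups of the pattern and of the companion. The first is at least $\norm{\gamma}_{\hat K_\pat}$, and can be larger. The second equals $\norm{\gamma_\cpn}_{K_\cpn}$ whenever the companion meridian has infinite order in $\pi_1(X_K)$, a weaker condition than nonzero winding number.

Second, and this takes most of the work, for every knotted torus we prove:
\begin{equation}\label{asym}
g_K(c)\,=\,\tfrac12\norm{c}_K+o(|c|)
\end{equation}
as the Euclidean length $|c|$ of the slope tends to infinity (Theorem \ref{genus}). This is an asymptotic four-dimensional version of Gabai's theorem that the singular and embedded genera of a classical knot agree. It makes \eqref{new} a lower bound for $2g_K$ that is asymptotically sharp for every satellite and in every direction. For plumbing braid satellites, \cite{LNSW} gives a linear lower bound and a quadratic upper bound for the genus, and Question 7.5 there asks whether the upper bound is attained. By \eqref{asym} the answer is no. Our surfaces are only locally flat, and we do not show that the error in \eqref{asym} is bounded.

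Section \ref{Sec-bg} discusses earlier work and Section \ref{Sec-cl} fixes notation. Section \ref{Sec-sat} proves \eqref{new}. Section \ref{Sec-emb} proves an embedding theorem for $4$-manifolds with arbitrary fundamental group, from which Section \ref{Sec-long} deduces \eqref{asym}. Examples and questions occupy Sections \ref{Sec-ex} and \ref{Sec-q}.

\section{Background}\label{Sec-bg}

This section records the closest earlier results and the sources of the ideas we use.

\subsection{Satellites and seminorms}
The model for \eqref{old} is Schubert's inequality for classical knots \cite{Sc}. Q.~Liu \cite{Li} extended the seminorm to surfaces of higher genus and proved that it is additive under connected sum. Other recent work in this direction \cite{BS,Ni} concerns extendable mapping classes. We know of no earlier sharpening of \eqref{old}.

Stable commutator length in graphs of groups has been studied by Chen \cite{Ch}, and Chen and Heuer \cite{CH} express its value on vertex elements as an infimum over chains in the edge groups. The cutting argument in Section \ref{Sec-sat} is an instance of their method. What has to be added is the correct splitting of the knot group, and the observation that homology determines the edge chain.

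\subsection{Singular and embedded surfaces}
In dimension three the singular and embedded Thurston norms coincide \cite{Ga}. In dimension four, Lee and Wilczy\'nski \cite{LW} constructed locally flat surfaces of small genus in simply connected manifolds. Feller, Miller and Pinz\'on-Caicedo \cite{FMP} showed that the $(n,1)$-cables of a knot have topological slice genus bounded independently of $n$, and this phenomenon suggested Theorem \ref{parallel}. These results apply Freedman's disk embedding theorem \cite{FQ} with cyclic fundamental groups.

The group of a knotted torus often contains nonabelian free groups, and then that theorem is unavailable; according to the preprint \cite{OA}, it is false. We get around this by confining all double points to a region whose fundamental group has cyclic image. Simplifying the group of a surface by tubes, and its intersection form by trivial handles, are known devices; see \cite{Bo,CoP}.

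\section{Slopes and commutator length}\label{Sec-cl}

Here we recall the group-theoretic form of the seminorm and note one uniform estimate.

Write $\pi_K=\pi_1(X_K)$ and $H=H_1(T^2)$, and fix a Euclidean norm $|\cdot|$ on $H\otimes\RR$. There is a canonical splitting $\partial X_K=T^2\times S^1$ for which $H$ dies in $H_1(X_K)$ \cite[Lemma 3.1]{LNSW}. Thus $\pi_1(\partial X_K)=H\oplus\ZZ\mu$, where $\mu$ is the meridian, and each $\gamma\in H$ has a commutator length $\cl(\gamma)$ in $\pi_K$. We identify oriented slopes with primitive elements of $H$. The singular genus of a slope $c$ is $\cl(c)$.

For a compact oriented surface $F$, let $x(F)$ be the sum of $\max(-\chi,0)$ over its components. The seminorm $\norm{\gamma}_K$ is the infimum of $x(F)/m$ over maps $(F,\partial F)\to(X_K,\partial X_K)$ with boundary class $m\gamma$, $m>0$.

A \emph{chain} in a group is a formal integral combination of its elements. For a rationally null-homologous chain $\sigma$, the number $2\scl(\sigma)$ is the infimum of $x(F)/m$ over singular surfaces bounding $\sigma$ with degree $m$. We use the following facts from \cite[Chapter 2]{Ca}. The function $\scl$ is homogeneous and subadditive on chains, and does not increase under homomorphisms. It vanishes on null-homologous chains in abelian groups. On an element $g$ of the commutator subgroup it equals $\lim\cl(g^m)/m=\inf\cl(g^m)/m$. Since $\pi_1(\partial X_K)$ is abelian, it follows that:
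$$\norm{\gamma}_K=2\scl_{\pi_K}(\gamma),\qquad 2g_K(c)\geq2\cl(c)\geq\norm{c}_K.$$
(The factor $2$ is missing from \cite[Remark 4.5]{LNSW}.)

\begin{lemma}\label{cl}
$2\cl(\gamma)=\norm{\gamma}_K+o(|\gamma|)$ as $|\gamma|\to\infty$ in $H$.
\end{lemma}

\begin{proof}
Both $\cl$ and $\norm{\cdot}_K$ are symmetric and subadditive on $H$, hence Lipschitz. Given $\epsilon>0$, choose finitely many nonzero $\gamma_i\in H$ whose directions are $\epsilon$-dense. Passing to multiples, assume $2\cl(\gamma_i)\leq\norm{\gamma_i}_K+\epsilon|\gamma_i|$. The same inequality then holds for all positive multiples of $\gamma_i$, and every $\gamma$ is within $\epsilon|\gamma|+O(1)$ of such a multiple.
\end{proof}

\section{The seminorm of a satellite}\label{Sec-sat}

In this section we split the group of an arbitrary satellite as an amalgam, and read the seminorm off the splitting.

\subsection{The two terms}
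Let $\Theta=T^2\times D^2$, let $K_\pat:T^2\hookrightarrow\Theta$ be a pattern, and let $Y$ be its exterior. The satellite $K=K_\cpn\cdot K_\pat$ is obtained by identifying $\Theta$ with the canonically framed neighborhood of $K_\cpn$, so that $X_K=Y\cup_{\partial\Theta}X_{K_\cpn}$. Taking the standard unknotted torus as companion gives $\hat K_\pat$. Write $\pi_1(\partial\Theta)=H_\cpn\oplus\ZZ\mu_\cpn$. The projection of $K_\pat$ to the core of $\Theta$ induces the map $\gamma\mapsto\gamma_\cpn$ from $H$ to $H_\cpn$, and its degree is the winding number $w$.

The loops $\gamma\subset\partial X_K$ and $\gamma_\cpn\subset\partial\Theta$ are homologous in $Y$. Indeed, their difference dies in $H_1(\Theta)$, so it is a multiple of $\mu$, and it also dies in $H_1(X_K)=\ZZ\mu$. In particular the push-off $\gamma$ does not depend on the companion.

\begin{definition}
For a subgroup $N\leq H_\cpn$ and an integer $n\geq0$, put $P_N=\pi_1(Y)/\ncl{N}$ and $C_n=\pi_{K_\cpn}/\ncl{\mu_\cpn^n}$. Define:
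$$\norm{\gamma}_{K_\pat,N}=2\scl_{P_N}(\gamma-\gamma_\cpn),\qquad \norm{\delta}_{K_\cpn,n}=2\scl_{C_n}(\delta),$$
for $\gamma\in H$ and $\delta\in H_\cpn$, where $\gamma-\gamma_\cpn$ is a chain with two terms. Both functions extend to seminorms over $\RR$.
\end{definition}

The pair $(N,n)$ belonging to a satellite is found by the following recursion. Set $n_0=0$. Let $N_j$ be the kernel of $H_\cpn\to C_{n_j}$, and let $n_{j+1}$ be the order of $\mu_\cpn$ in $P_{N_j}$, with $0$ standing for infinite order. The subgroups $N_j\leq H_\cpn$ and $n_j\ZZ\leq\ZZ$ increase with $j$, so they stabilize. Let $(N,n)$ be the eventual value of $(N_j,n_j)$.

\subsection{A Schubert type equality}

\begin{theorem}\label{satellite}
For every satellite $K=K_\cpn\cdot K_\pat$ and every $\gamma\in H_1(T^2;\RR)$:
$$\norm{\gamma}_K\,=\,\norm{\gamma}_{K_\pat,N}+\norm{\gamma_\cpn}_{K_\cpn,n}.$$
Here $N$ is the kernel of $H_\cpn\to\pi_K$, and $n$ is the order of $\mu_\cpn$ in $\pi_K$.
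\end{theorem}

This contains both parts of \cite[Theorem 4.9]{LNSW}. The group $P_N$ maps onto $P_{H_\cpn}=\pi_{\hat K_\pat}$, where $\gamma_\cpn$ is trivial, so the first term is at least $\norm{\gamma}_{\hat K_\pat}$. If $w\neq0$, then $\mu_\cpn$ is homologous to $w\mu$, so $n=0$ and the second term is $\norm{\gamma_\cpn}_{K_\cpn}$.

\begin{lemma}\label{amalgam}
The group $A=H_\cpn/N\oplus\ZZ/n\ZZ$ injects into $P_N$ and $C_n$, and $\pi_K=P_N*_AC_n$.
\end{lemma}

\begin{proof}
By induction on $j$, both $N_j$ and $\mu_\cpn^{n_j}$ die in $\pi_K$. By van Kampen's theorem, $\pi_K$ is therefore the pushout of $P_N\leftarrow A\to C_n$. The inclusion $Y\subset\Theta$ and abelianization give homomorphisms:
\begin{equation}\label{proj}
P_N\to H_\cpn/N,\qquad C_n\to\ZZ/n\ZZ,
\end{equation}
which restrict to the two projections of $A$. So the kernel of $A\to P_N$ lies in $\ZZ/n\ZZ$, and it is trivial because $\mu_\cpn$ has order $n$ in $P_N$. Likewise the kernel of $A\to C_n$ lies in $H_\cpn/N$, and it is trivial because $N=\ker(H_\cpn\to C_n)$.
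\end{proof}

\begin{proof}[Proof of Theorem \ref{satellite}]
The description of $(N,n)$ follows from Lemma \ref{amalgam}. For the formula we may take $\gamma\in H$. Subadditivity and monotonicity of $\scl$ give the inequality $\leq$. If $\gamma$ has finite order in $\pi_K$, then it has finite order in $P_N$, and $\gamma_\cpn$ has finite order in $A$ by \eqref{proj}, so all three terms vanish. Assume now that $\gamma$ has infinite order.

Realize the amalgam as a double mapping cylinder $Z_P\cup(Z_A\times[-1,1])\cup Z_C$ of Eilenberg--MacLane spaces. Map into it a surface $S$ of genus $\cl(m\gamma)$ whose boundary is the loop $m\gamma$ in $Z_P$, transversely to $Z_A\times0$. A curve in the preimage of $Z_A\times 0$ that is trivial in $\pi_K$ is trivial in $A$. Compress $S$ along all such curves, push the new disks off $Z_A\times0$, and discard closed components. The remaining curves cut $S$ into parts $S_P$ and $S_C$ with no disk or sphere components. Hence:
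$$2\cl(m\gamma)\geq-\chi(S)=x(S_P)+x(S_C).$$

Regard $\sigma=\partial S_C$ as a chain in $A$, so that $\partial S_P=m\gamma-\sigma$. Applying \eqref{proj} to these two boundaries shows that the terms of $\sigma$ add up to $m\gamma_\cpn$ in $A$. Since $A$ is abelian, the chain $\sigma-m\gamma_\cpn$ has zero $\scl$. Therefore:
$$x(S_P)\geq m\norm{\gamma}_{K_\pat,N},\qquad x(S_C)\geq m\norm{\gamma_\cpn}_{K_\cpn,n}.$$
Divide by $m$ and let $m\to\infty$.
\end{proof}

\section{Embedding multiples of singular surfaces}\label{Sec-emb}

In this section we show that the double points of a singular surface make only a bounded contribution to the genus of its multiples. All manifolds and links are oriented.

For a framed link $L$, write $L^n$ for $n$ parallel copies of $L$. If singular surfaces $F_i$ in a $4$-manifold are bounded by disjoint framed links in its boundary, the intersection numbers $F_i\cdot F_j\in\ZZ$ are defined, using the framing when $i=j$.

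\begin{theorem}\label{parallel}
Let $X$ be a compact connected topological $4$-manifold whose fundamental group has $\rho$ generators. Let $F_1,\dots,F_s$ be compact connected singular surfaces in $X$, bounded by disjoint framed links $L_1,\dots,L_s\subset\partial X$, with $F_i\cdot F_j=0$ for all $i,j$. Then there is a constant $C$ such that, for all $n_1,\dots,n_s\geq0$ not all zero, the link $\bigcup L_i^{n_i}$ bounds a connected locally flat surface $\Sigma\subset X$ with:
$$-\chi(\Sigma)\,\leq\,\sum_i n_i\bigl(-\chi(F_i)+2\rho+2\bigr)+C.$$
\end{theorem}

The proof needs four lemmas. After deleting an interior point we may assume that $X$ is smooth \cite[Theorem 8.2]{FQ}. This changes none of the fundamental groups below.

\subsection{Disks in the complement of a surface}
Let $\lambda$ denote the equivariant intersection number. For a framed immersed sphere $\beta$ with Wall self-intersection number $a$, we have $\lambda(\beta,\beta)=a+\bar a$. In an oriented manifold this determines $a$ modulo its usual indeterminacy $\{b-\bar b\}$.

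The first lemma is the disk embedding theorem, with the hypothesis placed on the image of the fundamental group.

\begin{lemma}[Freedman--Quinn]\label{DET}
Let $E\subset E'$ be connected smooth $4$-manifolds such that $\pi_1(E)\to\pi_1(E')$ has cyclic image. Let $\alpha_k$ be finitely many framed immersed disks in $E$, whose boundaries form a link in the interior of $\partial E\cap\partial E'$. Suppose there are framed immersed spheres $\beta_k$ in $E$ with $\lambda(\alpha_k,\beta_l)=\delta_{kl}$ and $\lambda(\beta_k,\beta_l)=0$ in $\ZZ[\pi_1(E)]$ for all $k,l$. Then the framed circles $\partial\alpha_k$ bound disjoint flat framed disks in $E'$.
\end{lemma}

\begin{proof}
The proof of \cite[Theorem 5.1A]{FQ} has three steps; see also the account in \cite[Section 1]{PRT}. The first step \cite[pp.~86--87]{FQ} needs no assumption on the group, and we perform it in $E$. It replaces the disks by properly immersed capped gropes of any desired height, with the same framed boundaries and with geometrically dual spheres.

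The second step \cite[Proposition 2.9]{FQ} starts from a homomorphism of the fundamental group of the capped gropes to a good group. It produces, in their neighborhood, capped gropes of height four whose double point loops lie in the kernel. Cyclic groups are good, so we may use the homomorphism to the image of $\pi_1(E)$ in $\pi_1(E')$.

The third step is performed in $E'$, where the double point loops are now null-homotopic. Using the dual spheres, it builds one-storey capped towers \cite[Lemma 3.3]{FQ}, and these contain the required disks \cite[Proposition 3.8, Theorem 4.1]{FQ}. For the last two steps with a hypothesis on the image only, see also \cite[Theorem 3.4]{CP}.
\end{proof}

Call a properly embedded compact surface $\Sigma$ in a connected smooth $4$-manifold $M$ \emph{central} if it is connected, $\pi_1(\Sigma)\to\pi_1(M)$ is onto, and its meridian $t$ is central in $\pi_1(M-\Sigma)$. The kernel of $\pi_1(M-\Sigma)\to\pi_1(M)$ is then the cyclic group $\langle t\rangle$. A \emph{tube} is a $1$-handle attached to $\Sigma$ along an arc, compatibly with the orientation.

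\begin{lemma}\label{tubes}
Suppose that $\Sigma\neq\emptyset$ has at most $k$ components and that $\pi_1(M-\Sigma)$ has $k$ generators. Then $\Sigma$ can be made central by adding at most $2k$ tubes.
\end{lemma}

\begin{proof}
Adding a tube changes the group by the relation identifying the meridians at the two ends of its arc \cite{Bo}. First use at most $k-1$ tubes to connect $\Sigma$. Then, for each generator $g$, add a tube along an arc that represents $g$ and has both ends near the base meridian. This imposes $gtg^{-1}=t$, and creates a loop on $\Sigma$ representing the image of $g$ in $\pi_1(M)$.
\end{proof}

\begin{lemma}\label{duals}
Let $\Sigma\subset M$ be central. Let $D_1,\dots,D_q$ be disjoint properly embedded framed disks in $M$ whose boundaries miss $\Sigma$. Let $S_1,\dots,S_q$ be disjoint embedded framed spheres geometrically dual to them. Suppose $D_k\cdot\Sigma=S_k\cdot\Sigma=0$ for all $k$. Then, after $q$ trivial handles are added to $\Sigma$, its complement contains framed immersed disks $\alpha_k$ with the framed boundaries of the $D_k$, and framed immersed spheres $\beta_k$, such that $\lambda(\alpha_k,\beta_l)=\delta_{kl}$ and $\lambda(\beta_k,\beta_l)=0$.
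\end{lemma}

\begin{proof}
Put $E=M-\Sigma$, and let $\tilde\Sigma$ and $\tilde E$ be the preimages of $\Sigma$ and $E$ in the universal cover $\tilde M$. Then $\tilde\Sigma$ is connected and $\pi_1(\tilde E)=\langle t\rangle$. A cyclic group has trivial second homology, so $\pi_2(\tilde E)\to H_2(\tilde E)$ is onto. Comparing the homotopy and homology sequences of $(\tilde M,\tilde E)$ gives:
$$\pi_2(M,E)\cong H_2(\tilde M,\tilde E)\cong H_0(\tilde\Sigma)=\ZZ,$$
the isomorphism being intersection number with $\Sigma$. Hence $D_k$ and $S_k$ are homotopic in $M$, relative to the boundary, to immersions $\alpha_k$ and $\beta_k$ in $E$. Homotopy preserves normal Euler numbers modulo $2$, so we can make these framed by adding local double points.

Let $\Lambda=\ZZ[\pi_1(E)]$. The kernel of $\Lambda\to\ZZ[\pi_1(M)]$ is $\Lambda(1-t)$, and over $\pi_1(M)$ the intersection numbers already have the desired values. The Wall self-intersection of $\beta_k$ also vanishes over $\pi_1(M)$, so it has a representative in $\Lambda(1-t)$. We can therefore write:
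$$\lambda(\alpha_k,\beta_l)=\delta_{kl}-a_{kl}(1-t),\qquad
\lambda(\beta_k,\beta_l)=-b_{kl}(1-t)-\overline{b_{lk}(1-t)},$$
with $a_{kl},b_{kl}\in\Lambda$.

The exterior of the unknotted torus in $S^4$ is a neighborhood of two embedded framed spheres meeting in two points of opposite sign, and the loop through these points is a meridian \cite{Mo}. Add $q$ trivial handles in disjoint small balls missing all the $\alpha_k$ and $\beta_k$. The group is unchanged. The $k$th ball supplies framed spheres $x_k,y_k$ with $\lambda(x_k,x_k)=\lambda(y_k,y_k)=0$ and, for suitable base paths and orientations, $\lambda(y_k,x_k)=1-t$. These are orthogonal to all the other disks and spheres. The disks and spheres:
$$\alpha_k+\sum_la_{kl}y_l,\qquad \beta_k+x_k+\sum_lb_{kl}y_l$$
have the required intersection numbers.
\end{proof}

\subsection{Confining the double points}

\begin{lemma}\label{position}
After adding $\rho+1$ handles to each $F_i$ in Theorem \ref{parallel}, we may assume the following.
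\begin{enumerate}
\item $F=\bigsqcup F_i$ is generically immersed, and the framing of its boundary extends over its normal bundle.
\item The double points are paired by disjoint embedded framed Whitney disks $W_1,\dots,W_q$, whose interiors are transverse to $F$.
\item The $W_k$ lie in the interior of a compact connected $4$-dimensional submanifold $U\subset\operatorname{int}X$ such that $\pi_1(U)\to\pi_1(X)$ is trivial, $\partial U$ is transverse to $F$, and the preimage of $U$ in each $F_i$ is a one-holed torus.
\end{enumerate}
\end{lemma}

\begin{proof}
Add $\rho$ tubes to each $F_i$ to make $\pi_1(F_i)\to\pi_1(X)$ onto, and perturb $F$ to a generic immersion. The number $F_i\cdot F_i=0$ is the normal Euler number plus twice the signed count of double points of $F_i$. Adding local double points makes both vanish. This gives (1), and for all $i\leq j$ the double points between $F_i$ and $F_j$ fall into pairs of opposite sign.

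On a connected surface, finitely many paths with distinct interior endpoints are homotopic, relative to endpoints, to disjoint arcs. To see this, start with short arcs and drag their terminal points along the given paths by an ambient isotopy fixing the initial points. The same argument applies to paths issuing from a common point. As each $\pi_1(F_i)\to\pi_1(X)$ is onto, we can thus choose disjoint Whitney arcs for which all Whitney circles are null-homotopic. Choose immersed Whitney disks, frame them by boundary twisting, and push all intersections among them off their boundaries \cite[Chapter 1]{FQ}. These moves only create intersections with $F$, which (2) allows.

Thicken the $W_k$ to disjoint balls. For each $i$ add one more small ball, meeting $F$ in a single disk $\Delta_i\subset F_i$. The preimage in $F$ of all the balls is a disjoint union of disks. Join the balls by a tree of arcs missing $F$, obtaining a simply connected set $U_0$. In each $F_i$, join $\Delta_i$ to each of the other disks by disjoint arcs. By the preceding paragraph, these can be chosen so that, closed up through $U_0$, they are null-homotopic in $X$. A regular neighborhood $U$ of the union of $U_0$ and these arcs has trivial image in $\pi_1(X)$, and its preimage in each $F_i$ is a disk. Finally add a trivial handle to each $\Delta_i$.
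\end{proof}

\begin{proof}[Proof of Theorem \ref{parallel}]
Apply Lemma \ref{position}. With $F_i$ now denoting the enlarged surfaces, we must achieve $-\chi(\Sigma)\leq-\sum n_i\chi(F_i)+C$. Below, \emph{bounded} means bounded independently of the $n_i$.

\emph{Step 1: fixed data.} Let $T_k\subset U$ be a small Clifford torus at one of the double points paired by $W_k$. It has trivial normal bundle, misses $F$ and the other Whitney disks, and meets $W_k$ transversely once. Put $F^+=F\sqcup\bigsqcup T_k$. Let $V_k\cong S^1\times D^3$ be a thin neighborhood of $\partial W_k$ in $U$, meeting $F^+$ only in two sheets, one around each Whitney arc. Put:
$$X_0=X-\bigcup\operatorname{int}V_k,\qquad M=U-\bigcup\operatorname{int}V_k.$$
Then $F^+\cap X_0$ is embedded, $\pi_1(X_0)=\pi_1(X)$, and $\pi_1(M)\to\pi_1(X_0)$ is trivial. Let $D_k=W_k\cap M$, and let $S_k$ be the sphere $\pt\times\partial D^3\subset\partial V_k$ pushed into $M$. The $S_k$ are geometrically dual to the $D_k$.

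Choose a map $h:F^+\to S^1\subset\mathbb C$ that equals $1$ near $\partial F$ and near the $V_k$, and that is onto on the fundamental group of each component of $F^+\cap M$. This is possible because these components have genus one. Parametrize a thin tubular neighborhood of $F^+$ as $F^+\times\{|\zeta|\leq2\}$, using the framing.

\emph{Step 2: cyclic covers.} For a component $G$ of $F^+$ and $n\geq1$, the set:
$$G(n)=\{(p,\zeta):p\in G,\ \zeta^n=h(p)\}$$
is a connected $n$-fold cover of $G$. Put $G(0)=\emptyset$. Let $m_k=\sum_i n_i\,D_k\cdot F_i$, and define:
$$\Sigma_0=\bigcup_iF_i(n_i)\,\cup\,\bigcup_kT_k(|m_k|),$$
orienting the tori so that $D_k\cdot\Sigma_0=0$. Also $S_k\cdot\Sigma_0=0$, as $S_k$ is null-homologous in $X$. The surface $\Sigma_0$ has boundary $\bigcup L_i^{n_i}$ and Euler characteristic $\sum n_i\chi(F_i)$. It is embedded in $X_0$, and meets each $V_k$ in two blocks of parallel sheets.

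We claim that, for $Z=M$ and for $Z=X_0$, the group $\pi_1(Z-\Sigma_0)$ has a bounded number of generators. The space $Z-\Sigma_0$ is obtained from the fixed exterior of $F^+\cap Z$ by attaching one piece for each component $G$ of $F^+\cap Z$, along the connected set $G\times S^1$. When the multiplicity $n$ is zero the piece is $G\times D^2$. Otherwise it is a bundle over $G$ with section $\zeta=0$, whose fiber is a disk minus the $n$th roots of unity. By the choice of $h$, some loop in $G$ rotates the fiber through $2\pi/n$, and so permutes its $n$ standard generators cyclically. The group of the piece is therefore generated by $\pi_1(G)$ and one meridian. The claim follows from van Kampen's theorem.

\emph{Step 3: new Whitney disks.} The number of components of $\Sigma_0\cap Z$ is also bounded. By Lemma \ref{tubes}, a bounded number of tubes in $M$ make the surface central in $M$. Apply Lemma \ref{duals} in $M$, obtaining a surface $\Sigma_1$ and disks and spheres $\alpha_k,\beta_k$ in $M-\Sigma_1$.

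The group $\pi_1(X_0-\Sigma_1)$ is a quotient of $\pi_1(X_0-\Sigma_0)$. So a bounded number of further tubes give a surface $\Sigma_2$ that is central in $X_0$. By general position, the arcs of these tubes miss the $\alpha_k$ and $\beta_k$. Let $E$ be $M-\Sigma_1$ with thin neighborhoods of the arcs removed. Removing arcs from a $4$-manifold preserves its fundamental group, so the intersection numbers of the $\alpha_k,\beta_k$ are unchanged in $E$.

Put $E'=X_0-\Sigma_2$. Since $E\subset M$, the image of $\pi_1(E)$ in $\pi_1(E')$ lies in the kernel of $\pi_1(E')\to\pi_1(X_0)$, which is cyclic. By Lemma \ref{DET}, the framed circles $\partial D_k$ bound disjoint flat framed disks $D_k'$ in $X_0-\Sigma_2$.

\emph{Step 4: the Whitney move.} The union of $V_k$ and a thickening of $D_k'$ is a copy of the standard model for a Whitney move, and it meets $\Sigma_2$ only in the two blocks. An isotopy supported in the interior of the model carries one sheet off the other. Shrink the blocks towards their sheets away from $\partial V_k$, and apply this isotopy to the whole of one block. Doing so for every $k$ turns $\Sigma_2$ into a connected locally flat embedded surface $\Sigma$. Only a bounded number of handles were added to $\Sigma_0$, which gives the estimate.
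\end{proof}

\section{Genera of long slopes}\label{Sec-long}

In this section we show that the seminorm is the leading term of twice the genus.

\begin{theorem}\label{genus}
Let $K:T^2\hookrightarrow S^4$ be a knotted torus and let $\epsilon>0$. All but finitely many slopes $c$ satisfy:
$$\norm{c}_K\,\leq\,2g_K(c)\,\leq\,\norm{c}_K+\epsilon|c|.$$
\end{theorem}

Together with Theorem \ref{satellite}, this gives the Schubert formula for the genus.

\begin{corollary}\label{main}
For every satellite $K=K_\cpn\cdot K_\pat$, as $|c|\to\infty$:
$$2g_K(c)\,=\,\norm{c}_{K_\pat,N}+\norm{c_\cpn}_{K_\cpn,n}+o(|c|),$$
and the error term is nonnegative.
\end{corollary}

A slope is primitive, so Theorem \ref{parallel} does not apply to it directly. We first convert a long slope, by relatively few oriented saddle moves, into parallel copies of fixed links.

\subsection{Links in the boundary}
Write $X=X_K$, regard $\partial X$ as a flat $3$-torus, and let $\rho$ be the number of generators of $\pi_K$. A primitive class $v\in H$ also denotes a closed geodesic in that class, framed by a constant normal vector. For a basis $(v_1,v_2)$ of $H$, the framed link $v_1\cup v_2$ formed by two disjoint such geodesics is unique up to isotopy.

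For a nonempty link $L\subset\partial X$ whose class $[L]$ lies in $H$, let $\kappa(L)$ be the least value of $-\chi$ on connected locally flat surfaces in $X$ bounded by $L$. Then $\kappa(c)=2g_K(c)-1$, and a saddle changes $\kappa$ by at most one.

A \emph{filling} of $L$ is a class in $H_2(X,L)$ whose boundary is the fundamental class of $L$. By Alexander duality, $H_2(X)$ consists of the rim classes $R_z=z\times\mu$ with $z\in H$, so two fillings differ by a rim class. With suitable orientations, $R_z\cdot R_{z'}=0$ and $R_z\cdot A=z\wedge[L]$ for any filling $A$, where $\wedge$ is the intersection form of the torus.

Each rim class is represented by a singular torus. So if $L$ has $p$ components, every filling is represented by a connected singular surface of genus $\cl[L]+1$, for which $-\chi=2\cl[L]+p$. Theorem \ref{parallel} thus says the following. If disjoint framed links $L_i$ with $p_i$ components have fillings $A_i$ with $A_i\cdot A_j=0$ for all $i,j$, then:
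\begin{equation}\label{est}
\kappa\Bigl(\bigcup L_i^{n_i}\Bigr)\,\leq\,\sum n_i\bigl(2\cl[L_i]+p_i+2\rho+2\bigr)+O(1).
\end{equation}

Call a slope \emph{even} or \emph{odd} according to the parity of $A\cdot A$ for a filling $A$. This parity is the Rokhlin quadratic form on $H/2H$, that is, the form of the spin structure which $T^2\times\pt$ inherits from $S^4$. Its Arf invariant vanishes, because $T^2\times\pt$ bounds a Seifert hypersurface in $X$ (cf.~\cite{DLWY}). Hence exactly one of the three nonzero classes of $H/2H$ is odd. Call a basis \emph{even} if both its members are even.

\begin{lemma}\label{even}
The members of an even basis $(v_1,v_2)$ have fillings $A_1,A_2$ with $A_i\cdot A_j=0$ for all $i,j$.
\end{lemma}

\begin{proof}
Start with any fillings. As $(v_1,v_2)$ is a basis, a rim class can be given arbitrary intersection numbers with $A_1$ and $A_2$. Add one to $A_1$ to cancel the even number $A_1\cdot A_1$. Then add one to $A_2$ to cancel both $A_1\cdot A_2$ and $A_2\cdot A_2$.
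\end{proof}

\subsection{Shearing by saddles}
Let $T$ be a flat $2$-torus and $D\subset T$ a small disk with $b$ marked points. For $z\in H_1(T)$, let $\ell_z^b\subset T\times[0,1]$ be the braid obtained by translating the marked points by $sz$ at height $s$. The product of $\ell_z^b$ and $\ell_{z'}^b$ is isotopic to $\ell_{z+z'}^b$. A primitive $z$ also denotes the simple closed curve in $T-D$ in that class, which is unique up to isotopy. We place it in a level torus and frame it by that torus.

\begin{lemma}\label{shear}
For primitive $z$, at most $3b$ saddles turn $\ell_z^b$ into $\ell_0^b\cup z^b$.
\end{lemma}

\begin{proof}
Conjugation by a braid in $D$ changes neither tangle, so we may put the marked points on a segment transverse to $z$. We draw curves on parallel copies of the vertical annulus containing $\ell_0=\ell_0^1$ and $\ell_z=\ell_z^1$, frame them by its normal vector, and list them in the order of the copies.

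In the tangle $z\,\ell_0\,\ell_0\,z$, smooth the crossing of the first two curves and the crossing of the last two. The result is $\ell_z\,\ell_z$. Each smoothing is a saddle whose normal Euler number, relative to the framings, is the change of writhe. The two crossings have opposite signs. Joining the two saddle cobordisms by a tube thus gives a connected cobordism with four saddles, over which the framings extend.

Put $k=\lfloor b/2\rfloor$. Taking $k$ parallel copies of this cobordism joins $\ell_z^{2k}$ to $z^k\,\ell_0^{2k}\,z^k$ by $4k$ saddles. If $b$ is odd, turn the last strand into $\ell_0\,z$ by one saddle. Then pass the adjacent $z^k$ through this $\ell_0$ by $k$ crossing changes, each of which takes two saddles. In either case at most $3b$ saddles are used. Finally, carry the copies of $z$ on one side of $D$ around $T$ to join the others.
\end{proof}

\begin{lemma}\label{euclid}
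Let $(v_1,v_2)$ be a basis of $H$ and let $a_1,a_2\geq0$ be coprime. At most $3(a_1+a_2)$ saddles turn the slope $a_1v_1+a_2v_2$ into $v_1^{a_1}\cup v_2^{a_2}$.
\end{lemma}

\begin{proof}
We use induction on $a_1+a_2$, the case $a_1+a_2=1$ being trivial. By symmetry assume $a_1\geq a_2\geq1$. By induction, $3a_1$ saddles lead from the slope to $v_1^{a_1-a_2}\cup(v_1+v_2)^{a_2}$. Write $\partial X=T\times S^1$, with $T$ spanned by $v_1,\mu$ and with circle factor $v_2$. Then $(v_1+v_2)^{a_2}$ is the closure of $\ell_{v_1}^{a_2}$, and the copies of $v_1$ are level curves in $T-D$. Lemma \ref{shear} finishes the proof with $3a_2$ more saddles.
\end{proof}

For primitive $z_1,\dots,z_p\in H_1(T)$, let $J(z_1,\dots,z_p)$ be the framed link formed by these curves in successive levels of $(T-D)\times[0,1]$.

\begin{lemma}\label{triple}
Let $(u,\mu)$ be a basis of $H_1(T)$ and let $d$ be odd. The null-homologous framed link $J(u,\,u+d\mu,\,-2u-d\mu)$ has total self-linking number $\pm d$, with a sign independent of $d$.
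\end{lemma}

\begin{proof}
The three classes $z_1,z_2,z_3$ are primitive and have sum zero. Embed $(T-D)\times[0,1]$ in $S^3$, with Seifert form $V$. The total self-linking number is $\sum_iV(z_i,z_i)+2\sum_{i<j}V(z_i,z_j)$. Subtracting $V(\sum z_i,\sum z_i)=0$ leaves:
$$\sum_{i<j}\bigl(V(z_i,z_j)-V(z_j,z_i)\bigr)=\pm\sum_{i<j}z_i\wedge z_j=\pm d.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{genus}]
Only the upper bound needs proof. By compactness it suffices to take slopes $c_j$ with $|c_j|\to\infty$ and $c_j/|c_j|\to\theta$, and to show:
\begin{equation}\label{goal}
\limsup_j\,\kappa(c_j)/|c_j|\,\leq\,\norm{\theta}_K.
\end{equation}

\emph{Case 1: the direction $\theta$ is irrational.} Start with a basis $(v_1,v_2)$ whose positive cone contains $\theta$. Repeatedly replace one member by $v_1+v_2$, keeping $\theta$ in the cone. This is the continued fraction algorithm: every vector is eventually discarded, the lengths tend to infinity, and the cones shrink to $\theta$. Whenever an odd vector is discarded, the new basis is even. So infinitely many of the bases are even.

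Fix one of these, and let $\phi$ be the angle of its cone, assumed small. For large $j$ we have $c_j=a_1v_1+a_2v_2$ with $a_i>0$ and $a_1|v_1|+a_2|v_2|\leq|c_j|/\cos\phi$. Lemmas \ref{even} and \ref{euclid} and the estimate \eqref{est} give:
$$\limsup_j\frac{\kappa(c_j)}{|c_j|}\,\leq\,\frac1{\cos\phi}\,\max_{i=1,2}\frac{2\cl(v_i)+2\rho+6}{|v_i|}.$$
By Lemma \ref{cl}, the right side tends to $\norm{\theta}_K$ along the even bases.

\emph{Case 2: $\theta=u/|u|$ for a primitive $u\in H$.} Treating the two sides of $u$ separately, we may choose an even $v$ such that $(u,v)$ is a basis and $c_j=au+bv$, with $a,b\geq1$ and $b/a\to0$. Fix an integer $m\geq1$, and put $n=\lfloor a/(mb)\rfloor$. We can write:
$$c_j-nmb\,u\,=\,a_1v_1+a_2v_2,\qquad a_1,a_2\geq0,$$
where $(v_1,v_2)=(u,v)$ if $u$ is even, and $(v_1,v_2)=(v+ku,\,v+(k+1)u)$ for some $0\leq k<m$ if $u$ is odd. In both cases the basis is even and $a_1+a_2\leq(m+1)b=o(a)$. There are finitely many possible bases, and we treat each one separately.

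Let $S$ be the linear automorphism of $\partial X$ that fixes $u$ and $\mu$ and sends $v$ to $v+nmu$. Then $c_j=a_1Sv_1+a_2Sv_2$. By Lemma \ref{euclid}, $o(a)$ saddles turn $c_j$ into $S(v_1^{a_1}\cup v_2^{a_2})$.

Write $\partial X=T\times S^1$, with $T$ spanned by $u,\mu$ and with circle factor $v$. Isotope $v_1\cup v_2$ to meet a slab $T\times I$ only in vertical arcs in $D\times I$. Then $v_1^{a_1}\cup v_2^{a_2}$ meets the slab in $\ell_0^b$. The map $S$ translates the level tori, and is isotopic to a map of the same kind supported in the slab. Its effect is thus to replace $\ell_0^b$ by $\ell_{nmu}^b$. If $z_1,\dots,z_p\in H_1(T)$ are primitive with sum $mu$, this braid is the product of $n$ copies of $\ell_{z_1}^b$, then $n$ copies of $\ell_{z_2}^b$, and so on. By Lemma \ref{shear}, at most $3pnb$ further saddles lead to:
$$v_1^{a_1}\cup v_2^{a_2}\cup J^{nb},\qquad J=J(z_1,\dots,z_p).$$

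We now choose $J$, independently of $j$, so that \eqref{est} applies. Take fillings $A_1,A_2$ from Lemma \ref{even}. Begin with $z_1=mu+\mu$ and $z_2=-\mu$. After adding a rim class, a filling $B$ of $J(z_1,z_2)$ satisfies $B\cdot A_1=B\cdot A_2=0$. A triple from Lemma \ref{triple}, placed in its own part of $(T-D)\times I$, has a filling supported in that part. This filling has square $\pm d$ and is orthogonal to the fillings of all the other links. Every integer is odd or a sum of two odd integers, so at most two triples cancel $B\cdot B$. We obtain a link $J$ with $p\leq8$ and $[J]=mu$, and a filling $A_3$ of $J$ with $A_3\cdot A_i=0$ for $i=1,2,3$.

Counting the saddles and applying \eqref{est} gives:
$$\kappa(c_j)\,\leq\,nb\,\bigl(2\cl(mu)+2\rho+34\bigr)+o(a).$$
Since $nb\leq a/m$ and $|c_j|/a\to|u|$, the left side of \eqref{goal} is at most $(2\cl(mu)+2\rho+34)/(m|u|)$. This tends to $\norm{\theta}_K$ as $m\to\infty$.
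\end{proof}

\section{Examples}\label{Sec-ex}

The examples here show that each term of Theorem \ref{satellite} can differ from its counterpart in \eqref{old}. Let $\xi,\eta$ be the standard basis of $H$.

\subsection{Braid satellites}
A closed braid $b\subset S^1\times D^2$ with one component gives a pattern $P_b=S^1\times b$, whose desatellite is denoted by $K_b$. Let $b,b'$ close up in $S^3$ to knots of genera $g,g'>0$, and let $b'$ have $w$ strands. For $\tau=\left(\begin{smallmatrix}p&q\\r&s\end{smallmatrix}\right)\in\mathrm{SL}(2,\ZZ)$, consider $K=(K_b\circ\tau)\cdot P_{b'}$. For $\gamma=x\xi+y\eta$, \cite[Proposition 5.6]{LNSW} gives:
$$\norm{\gamma}_K\geq(2g'-1)|y|+(2g-1)|rx+swy|,$$
with equality in the \emph{plumbing} case $\tau\xi=\eta$, $\tau\eta=-\xi$. Theorem \ref{genus} then yields:

\begin{corollary}
For a plumbing braid satellite and slopes $c=x\xi+y\eta$:
$$g_K(c)=(g-\tfrac12)|x|+(g'-\tfrac12)|y|+o(|x|+|y|).$$
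In particular, the upper bound $g|x|+g'|y|+\frac12(|x|-1)(|y|-1)$ of \cite[Proposition 5.11]{LNSW} is attained by only finitely many slopes.
\end{corollary}

Away from the plumbing case, the pattern can contribute more than the desatellite.

\begin{proposition}
If $b'$ is a positive braid and $r\neq0$, then:
$$\norm{\gamma}_K=\Bigl(2g'-1+w-\frac{w}{|r|}\Bigr)|y|+(2g-1)|rx+swy|.$$
Hence \eqref{old} is strict when $|r|\geq2$ and $y\neq0$.
\end{proposition}

\begin{proof}
By \cite[Proposition 5.4]{LNSW} and its proof, $\xi$ is trivial in $\pi_{K_b}$ and $\norm{\eta}_{K_b}=2g-1$. So $n=0$, the subgroup $N$ is generated by $\tau^{-1}\xi=s\xi-r\eta$, and the companion term is $(2g-1)|rx+swy|$.

We have $\pi_1(Y)=\langle\xi\rangle\times\pi_1(R)$, where $R$ is the exterior of $b'$ in the solid torus. The element $\xi$ is central in $P_N$ and has infinite order in $H_\cpn/N$. So any homogeneous quasimorphism on $P_N$, after subtracting a homomorphism, vanishes on $\xi$ and descends to $O=P_N/\langle\xi\rangle$. By Bavard duality for chains \cite[Section 2.6]{Ca}, the pattern term can be computed in $O$. There $\gamma_\cpn$ has finite order, so the pattern term is $2|y|\scl_O(l)$, where $l$ is the Seifert longitude of $b'$.

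The group $O$ is the quotient of $\pi_1(R)$ by the $r$th power of the meridian of the braid axis. It contains the link group of the closure of $(b')^{|r|}$ with index $|r|$, and the preimage of $l$ is the boundary of a Seifert surface of that link. By the finite index formula \cite[Section 2.6]{Ca} and \cite{Ga}, the Thurston norm of the class of this surface is $2|r|\scl_O(l)$. The standard Seifert surface of a positive braid using every generator is a fiber \cite{St}. So if $b'$ has $e$ crossings, this norm is $|r|e-w$, while $2g'-1=e-w$. The formula follows.
\end{proof}

\subsection{Winding number zero}
Let the companion be a plumbing braid satellite. Its seminorm is a norm, so $N_0=0$. Let $K_\pat=S^1\times k$, where $k\subset S^1\times D^2$ is a knot of winding number zero. The loops $\xi$ and $\xi_\cpn$ are freely homotopic in $Y$, so the pattern term of $\xi$ vanishes, and \cite[Theorem 4.9]{LNSW} gives only $\norm{\xi}_K\geq0$.

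If $k$ is the Whitehead curve, then $\mu_\cpn$ has infinite order in $\pi_1(Y)$. Thus $n=0$ and $\norm{\xi}_K=\norm{\xi}_{K_\cpn}=2g-1$. If instead $k$ lies in a ball, then $n=1$, the group $C_1$ is trivial, and $\norm{\xi}_K=0$. So \eqref{old} can fail for winding number zero, and the dependence on $n$ in Theorem \ref{satellite} cannot be removed.

\section{Further questions}\label{Sec-q}

The constant in Theorem \ref{parallel} depends on the singular surfaces, which is why we obtain no rate in Theorem \ref{genus}. The proof also relies on topological disk embedding.

\begin{question}
For a fixed knotted torus, is the difference $g_K(c)-\cl(c)$ between the genus and the singular genus bounded?
\end{question}

\begin{question}
For a smooth knotted torus, does Theorem \ref{genus} hold with smoothly embedded surfaces?
\end{question}

\end{document}
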